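\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Multiple positive periodic solutions of superlinear indefinite equations via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation
\begin{equation*}
u''+cu'+\bigl(a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0,
\end{equation*}
where $g$ is superlinear and the periodic weight $a$ has $m$ positive humps in each period.
Feltrin and Zanolin proved, by coincidence degree theory, that it has at least $2^{m}-1$ positive periodic solutions for $\mu$ large.
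We give a short proof of their theorem, with a weaker hypothesis on $g$ at zero, in which each solution comes from one application of Schauder's fixed point theorem.
An unknown parameter is attached to every positive hump, and the fixed point map is built so that all the parameters are forced to equal $1$.
\end{abstract}

\section{Introduction}\label{section-1}

Consider a continuous function $g\colon\mathopen{[}0,+\infty\mathclose{[}\to\mathopen{[}0,+\infty\mathclose{[}$ with
\begin{equation*}
g(0)=0,\qquad g(s)>0\quad\text{for }s>0,
\tag{$g_{*}$}
\end{equation*}
and put
\begin{equation*}
g_{0}:=\limsup_{s\to0^{+}}\frac{g(s)}{s},\qquad g_{\infty}:=\liminf_{s\to+\infty}\frac{g(s)}{s}.
\end{equation*}
This paper is concerned with the positive $T$-periodic solutions of
\begin{equation}\label{eq-main}
u''+cu'+\bigl(a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0,
\end{equation}
where $c\in\mathbb{R}$, $\mu>0$, the weight $a\colon\mathbb{R}\to\mathbb{R}$ is locally integrable and $T$-periodic, and $x^{\pm}:=\max\{\pm x,0\}$.
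A \textit{solution} is a $\mathcal{C}^{1}$ function with locally absolutely continuous derivative which satisfies the equation almost everywhere.
It is \textit{positive} if $u(t)>0$ for every $t$.
The weight has $m\geq1$ positive humps in the following sense.
\begin{itemize}
\item[$(a_{*})$]
\textit{There are points $\sigma_{1}<\tau_{1}<\dots<\sigma_{m}<\tau_{m}<\sigma_{m+1}=\sigma_{1}+T$ such that
$a\geq0$ a.e.~on $I^{+}_{i}:=[\sigma_{i},\tau_{i}]$, $a\leq0$ a.e.~on $I^{-}_{i}:=[\tau_{i},\sigma_{i+1}]$,
and $a$ has nonzero integral on each of these $2m$ intervals.}
\end{itemize}
Let $\lambda_{1}^{i}>0$ be the first eigenvalue of
\begin{equation}\label{eq-eigen}
\varphi''+c\varphi'+\lambda a^{+}(t)\varphi=0,\qquad\varphi(\sigma_{i})=\varphi(\tau_{i})=0.
\end{equation}
Our purpose is to give a simple proof of the main result of Feltrin and Zanolin in \cite[Theorem~4.1]{FeZa-17}.

\begin{theorem}[Feltrin and Zanolin]\label{th-FZ}
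Assume $(g_{*})$, $(a_{*})$ and
\begin{equation*}
g_{0}=0,\qquad g_{\infty}>\max_{i=1,\ldots,m}\lambda_{1}^{i}.
\end{equation*}
Then, for all sufficiently large $\mu$, equation \eqref{eq-main} has at least $2^{m}-1$ positive $T$-periodic solutions.
\end{theorem}

\begin{remark}
We prove slightly more: it is enough that $g_{0}<\min_{i}\lambda_{1}^{i}$ (see Theorem~\ref{th-main}).
In \cite[Remark~4.2]{FeZa-17} the condition $g_{0}=0$ is relaxed to $g_{0}<\lambda_{*}$, with a constant $\lambda_{*}$ strictly below this minimum.
The solutions are localized as in \cite{FeZa-17}.
$\hfill\lhd$
\end{remark}

The idea is to deform the equation on each hump $I^{+}_{i}$ by a parameter $\vartheta_{i}\geq0$, where $\vartheta_{i}=1$ means no deformation, and to treat the parameters as further unknowns.
On a hump where the solution is to be large, $\vartheta_{i}$ is updated by the rule $\vartheta_{i}\mapsto\vartheta_{i}^{2}$, corrected upwards if $u$ is too small there and downwards if $u$ is too large.
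After a truncation, Schauder's theorem gives a fixed point $(u,\vartheta)$.
Two estimates then show that every $\vartheta_{i}$ equals $1$.
Both come from a single integration by parts against the first eigenfunction of \eqref{eq-eigen}.
The size of $\mu$ is used only once, to make $u$ small at the points $\sigma_{i}$ and $\tau_{i}$.

\medskip

The count $2^{m}-1$ goes back to a conjecture of G\'{o}mez-Re\~{n}asco and L\'{o}pez-G\'{o}mez \cite{GRLG-00} on a related Dirichlet problem.
For a weight with a large negative part, the Dirichlet problem was treated by shooting in \cite{GaHaZa-03} (for two humps), by variational methods in \cite{BoGoHa-05}, and by Leray--Schauder degree in \cite{FeZa-15}.
Periodic solutions were found variationally by Barutello, Boscaggin and Verzini \cite{BaBoVe-15}, for $c=0$ and a power nonlinearity.

To our knowledge, Theorem~\ref{th-FZ} in its full generality has been proved only by the degree method of \cite{FeZa-17}.
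This method is presented in the monograph \cite{Fe-18} and adapted to other problems in \cite{BoFeSo-20,BoFeZa-18,FeLGSa-25}.
The proof in \cite{FeZa-17} extends Mawhin's coincidence degree to unbounded open sets and computes it on a small ball, on a large ball and on a family of unbounded sets.
Each computation has its own estimates, including a Pr\"{u}fer angle comparison, and a combinatorial induction puts them together.
The present proof needs no degree computation, no Pr\"{u}fer angle and no induction.
On the other hand, it does not give the value of the degree, which is used in \cite{FeZa-17} to obtain persistence under perturbations.

Several ingredients are borrowed.
Multiplying the nonlinearity by a factor in $[0,1]$ and adding a non-negative forcing term are the classical homotopies, and both appear in \cite{FeZa-15,FeZa-17}.
So does the classification of solutions by their maxima on the humps.
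The eigenfunction test and the concavity bound are standard, and are used in \cite[\S~2]{FeZa-15}.
That solutions become small where the weight is negative is known from \cite{BaBoVe-15,FeZa-17}.
The truncation is the usual one in the method of lower and upper solutions \cite{DCHa-06}.
Finally, fixed points of expansive type have been obtained from Schauder's theorem before, in the context of Krasnosel'ski\u{\i}'s cone theorem: see Precup \cite{Pr-07} and Kwong \cite{Kw-08}.
What we add is the use of the deformation parameters as unknowns, governed by the rule \eqref{eq-h} below.

\medskip

Section~\ref{section-2} fixes the notation and recalls the classical facts that we use.
Section~\ref{section-3} sets up the fixed point problem.
The multiplicity theorem is stated and proved in Section~\ref{section-4}.
Section~\ref{section-5}, which is not needed for Theorem~\ref{th-FZ}, recovers two further conclusions of \cite{FeZa-17}.

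\section{Setting and notation}\label{section-2}

Conditions $(g_{*})$ and $(a_{*})$ are assumed throughout.
We call the points $\sigma_{i}$ and $\tau_{i}$ \textit{nodes} and, as in \cite[\S~2]{FeZa-17}, we choose them so that
\begin{equation}\label{eq-nodes}
\int_{p-\delta}^{p+\delta}a^{-}(t)\,dt>0,\quad\text{for every node $p$ and every $\delta>0$.}
\end{equation}
This is no restriction in Theorem~\ref{th-FZ}.
Indeed, \eqref{eq-nodes} holds once each $I^{-}_{i}$ is shrunk to the convex hull of the essential support of $a^{-}|_{I^{-}_{i}}$.
The intervals $I^{+}_{i}$ can only grow, so by the Rayleigh characterization the eigenvalues $\lambda_{1}^{i}$ do not increase.

Let $X$ be the space of continuous $T$-periodic functions with the maximum norm, and let $Z$ be the space of locally integrable $T$-periodic functions with the norm of $L^{1}(0,T)$.
We write
\begin{equation*}
Lu:=-u''-cu'=-e^{-ct}\bigl(e^{ct}u'\bigr)',\qquad M_{i}(u):=\max_{t\in I^{+}_{i}}u(t).
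\end{equation*}
The roots of $z^{2}+cz-1$ are real and nonzero, so $Lu+u=0$ has no nontrivial $T$-periodic solution.
Hence, for each $v\in Z$, the equation $Lu+u=v$ has exactly one $T$-periodic solution $u=Kv$.
By variation of constants, $K$ is bounded from $Z$ into $\mathcal{C}^{1}$.
By the Ascoli--Arzel\`{a} theorem, $K\colon Z\to X$ is a compact linear operator.

Besides uniqueness for linear Cauchy problems with integrable coefficients, we use two classical results.
\begin{itemize}
\item \textit{Schauder's theorem} (see \cite[\S~6]{GrDu-03}). A continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact range, has a fixed point.
\item \textit{The first eigenfunction} (Sturm theory). For $\lambda=\lambda_{1}^{i}$, problem \eqref{eq-eigen} has a solution $\varphi_{i}$ which is positive on $\mathopen{]}\sigma_{i},\tau_{i}\mathclose{[}$.
\end{itemize}
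We scale $\varphi_{i}$ so that the non-negative function
\begin{equation*}
w_{i}(t):=e^{ct}a^{+}(t)\varphi_{i}(t)
\end{equation*}
has integral $1$ on $I^{+}_{i}$.

\section{The fixed point setting}\label{section-3}

For $x,s\geq0$ define
\begin{equation*}
G(x,s):=x\,g(s)+(x-1)^{+}.
\end{equation*}
Then $G(0,s)=0$, $G(1,s)=g(s)$ and
\begin{equation}\label{eq-G}
0\leq G(x,s)\leq g(s)\quad\text{if }x\leq1,\qquad G(x,s)\geq g(s)+x-1\quad\text{if }x\geq1.
\end{equation}
Given $\vartheta=(\vartheta_{1},\ldots,\vartheta_{m})$ with $\vartheta_{i}\geq0$, consider the equation
\begin{equation}\label{eq-aux}
Lu=f(t,\vartheta,u),\qquad
f(t,\vartheta,s):=
\begin{cases}
\,a^{+}(t)\,G(\vartheta_{i},s), & \text{for a.e. } t\in I^{+}_{i},\\
\,-\mu a^{-}(t)\,g(s), & \text{for a.e. } t\in I^{-}_{i},
\end{cases}
\end{equation}
where $f$ is extended $T$-periodically in $t$.
For $\vartheta=(1,\ldots,1)$ this is \eqref{eq-main}.

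Given $\mu,R>0$, we say that a pair $(u,\vartheta)$ is \textit{admissible} if $\vartheta\in[0,R]^{m}$ and $u$ is a $T$-periodic solution of \eqref{eq-aux} with $0\leq u\leq R$.

\begin{lemma}\label{lem-fix}
Let $\mu,R>0$ and let $h_{1},\ldots,h_{m}\colon[0,R]^{2}\to[0,R]$ be continuous functions with $h_{i}(\cdot,R)\equiv0$.
Then there is an admissible pair $(u,\vartheta)$ such that
\begin{equation}\label{eq-fix}
\vartheta_{i}=h_{i}\bigl(\vartheta_{i},M_{i}(u)\bigr),\qquad i=1,\ldots,m.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in X$ set $\bar{u}:=\min\{u^{+},R\}$, and define a map of $X\times[0,R]^{m}$ into itself by
\begin{equation*}
\Phi(u,\vartheta):=\Bigl(K\bigl(\bar{u}+f(\cdot,\vartheta,\bar{u})\bigr),\;\bigl(h_{i}(\vartheta_{i},M_{i}(\bar{u}))\bigr)_{i=1,\ldots,m}\Bigr).
\end{equation*}
The argument of $K$ is dominated by an integrable function independent of $(u,\vartheta)$.
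Hence $\Phi$ is continuous and has relatively compact range.
By Schauder's theorem it has a fixed point $(u,\vartheta)$, for which
\begin{equation*}
Lu=\bar{u}-u+f(t,\vartheta,\bar{u}).
\end{equation*}
It remains to show that $u=\bar{u}$.

Since $f(t,\vartheta,0)\geq0$, we have $Lu>0$ a.e.~on $\{u<0\}$.
If $u$ had a negative minimum at $t_{0}$, then $e^{ct}u'$ would vanish at $t_{0}$ and be strictly decreasing nearby.
So $u'<0$ just to the right of $t_{0}$, which is impossible at a minimum.
Thus $u\geq0$.

If $u>R$ somewhere in $I^{+}_{i}$, then $\vartheta_{i}=h_{i}(\vartheta_{i},R)=0$, so $f=0$ on $I^{+}_{i}$.
Moreover, $f\leq0$ on every $I^{-}_{i}$.
Hence $Lu<0$ a.e.~on $\{u>R\}$, and the same argument excludes a maximum above $R$.
\end{proof}

\section{The multiplicity theorem}\label{section-4}

\begin{theorem}\label{th-main}
Assume $(g_{*})$, $(a_{*})$, \eqref{eq-nodes} and
\begin{equation*}
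g_{0}<\lambda_{1}^{i}<g_{\infty},\qquad i=1,\ldots,m.
\end{equation*}
Then there are constants $0<r<R$ and $\mu^{*}>0$ with the following property.
For every $\mu>\mu^{*}$ and every nonempty $\mathcal{I}\subseteq\{1,\ldots,m\}$, equation \eqref{eq-main} has a positive $T$-periodic solution $u\leq R$ such that
\begin{equation}\label{eq-loc}
r<M_{i}(u)<R\quad\text{for }i\in\mathcal{I},\qquad M_{i}(u)<r\quad\text{for }i\notin\mathcal{I}.
\end{equation}
\end{theorem}

By \eqref{eq-loc}, different sets $\mathcal{I}$ give different solutions, so Theorem~\ref{th-FZ} follows.

\subsection{Strategy and proof of Theorem~\ref{th-main}}\label{section-4.1}

In Sections~\ref{section-4.2} and~\ref{section-4.3} we find $r>0$, $R\geq2r+1$ and $\mu^{*}>0$ such that, for $\mu>\mu^{*}$, every admissible pair $(u,\vartheta)$ has the following two properties for each $i$.
\begin{itemize}
\item[$(P^{R})$] \textit{If $\vartheta_{i}\geq1$, then $\vartheta_{i}+M_{i}(u)<R$.}
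\item[$(P_{r})$] \textit{If $\vartheta_{i}=0$, or if $\vartheta_{i}\leq1$ and $M_{i}(u)\leq2r$, then $M_{i}(u)<r$.}
\end{itemize}
We first deduce the theorem from them.
Fix $\mu>\mu^{*}$ and $\mathcal{I}\neq\emptyset$.
Let
\begin{equation*}
\omega(y):=(2-y/r)^{+},
\end{equation*}
so that $\omega(y)\geq1$ for $y\leq r$, and $\omega(y)=0$ exactly when $y\geq2r$.
Define
\begin{equation}\label{eq-h}
h_{i}(x,y):=
\begin{cases}
\,\min\{x^{2}+\omega(y),\,R-y\}, & \text{if } i\in\mathcal{I},\\
\,\min\{1,\,\omega(y)\}, & \text{if } i\notin\mathcal{I}.
\end{cases}
\end{equation}
Since $R\geq2r+1$, these functions map $[0,R]^{2}$ into $[0,R]$ and vanish for $y=R$.
Lemma~\ref{lem-fix} gives an admissible pair $(u,\vartheta)$ satisfying \eqref{eq-fix}.
Write $M_{i}=M_{i}(u)$.

\medskip
\noindent
\textit{The case $i\notin\mathcal{I}$. }
Here $\vartheta_{i}\leq1$, and $\vartheta_{i}=0$ if $M_{i}>2r$.
So $(P_{r})$ applies and gives $M_{i}<r$.
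Then $\omega(M_{i})\geq1$, and therefore $\vartheta_{i}=1$.

\medskip
\noindent
\textit{The case $i\in\mathcal{I}$. }
Here
\begin{equation*}
\vartheta_{i}=\min\{\vartheta_{i}^{2}+\omega(M_{i}),\,R-M_{i}\}.
\end{equation*}
Suppose that $\vartheta_{i}<1$.
Then $M_{i}>r$, since otherwise both entries of the minimum would be at least $1$.
By $(P_{r})$ it follows that $\vartheta_{i}>0$ and $M_{i}>2r$.
But then $\omega(M_{i})=0$ and $\vartheta_{i}\leq\vartheta_{i}^{2}$, which is false for $0<\vartheta_{i}<1$.

Hence $\vartheta_{i}\geq1$.
By $(P^{R})$ we have $\vartheta_{i}<R-M_{i}$, and so $\vartheta_{i}=\vartheta_{i}^{2}+\omega(M_{i})$.
This forces $\vartheta_{i}=1$ and $\omega(M_{i})=0$.
In particular, $2r\leq M_{i}<R$.

\medskip

Thus $\vartheta=(1,\ldots,1)$, and $u$ is a non-negative $T$-periodic solution of \eqref{eq-main} satisfying \eqref{eq-loc}.
It is nontrivial because $\mathcal{I}\neq\emptyset$.
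Since $g(0)=0$ and $g(s)/s$ is bounded on $\mathopen{]}0,R\mathclose{]}$, the function $u$ solves a linear equation $Lu=q(t)u$ with $q\in Z$.
At a zero of $u$ we would also have $u'=0$, and then $u\equiv0$ by uniqueness.
So $u$ is positive.
\qed

\subsection{The constants $r$ and $R$, and proof of $(P^{R})$}\label{section-4.2}

Let $u\geq0$ solve \eqref{eq-aux} on $I^{+}_{i}$.
Integrating the identity
\begin{equation*}
\bigl(e^{ct}(u'\varphi_{i}-u\varphi_{i}')\bigr)'=e^{ct}(u\,L\varphi_{i}-\varphi_{i}\,Lu)=\bigl(\lambda_{1}^{i}u-G(\vartheta_{i},u)\bigr)w_{i}
\end{equation*}
over $I^{+}_{i}$, we obtain on the left
\begin{equation*}
e^{c\sigma_{i}}\varphi_{i}'(\sigma_{i})\,u(\sigma_{i})-e^{c\tau_{i}}\varphi_{i}'(\tau_{i})\,u(\tau_{i}).
\end{equation*}
The coefficients of $u(\sigma_{i})$ and $u(\tau_{i})$ are non-negative, and their sum is $\int_{I^{+}_{i}}e^{ct}L\varphi_{i}\,dt=\lambda_{1}^{i}$.
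Therefore
\begin{equation}\label{eq-green}
0\leq\int_{I^{+}_{i}}\bigl(\lambda_{1}^{i}u-G(\vartheta_{i},u)\bigr)w_{i}\,dt\leq\lambda_{1}^{i}\max\{u(\sigma_{i}),u(\tau_{i})\}.
\end{equation}
Moreover, $e^{ct}u'$ is non-increasing on $I^{+}_{i}$.
This means that $u$ is a concave function of the variable
\begin{equation*}
z_{i}(t):=\int_{\sigma_{i}}^{t}e^{-c\xi}\,d\xi\Big/\int_{\sigma_{i}}^{\tau_{i}}e^{-c\xi}\,d\xi\;\in[0,1].
\end{equation*}
Being non-negative, it satisfies $u\geq M_{i}(u)\min\{z_{i},1-z_{i}\}$.
Hence
\begin{equation}\label{eq-concave}
\int_{I^{+}_{i}}u\,w_{i}\,dt\geq\kappa M_{i}(u),\qquad\text{where }\;\kappa:=\min_{j}\int_{I^{+}_{j}}\min\{z_{j},1-z_{j}\}\,w_{j}\,dt>0.
\end{equation}

Now fix $\eta>0$ with $g_{0}<\lambda_{1}^{i}-\eta$ and $\lambda_{1}^{i}+\eta<g_{\infty}$ for all $i$.
Choose $r,C>0$ such that, for all $i$,
\begin{align}
g(s)&\leq(\lambda_{1}^{i}-\eta)s, &&\text{for }0\leq s\leq2r,\label{eq-small}\\
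g(s)&\geq(\lambda_{1}^{i}+\eta)s-C, &&\text{for }s\geq0,\label{eq-large}
\end{align}
and set
\begin{equation*}
R:=2r+1+C+\frac{C}{\eta\kappa}.
\end{equation*}
None of these constants depends on $\mu$.

\medskip
\noindent
\textit{Verification of $(P^{R})$. }
Let $\vartheta_{i}\geq1$.
By \eqref{eq-G} and \eqref{eq-large},
\begin{equation*}
\lambda_{1}^{i}u-G(\vartheta_{i},u)\leq C-\eta u-(\vartheta_{i}-1).
\end{equation*}
The left inequality in \eqref{eq-green}, together with \eqref{eq-concave}, gives
\begin{equation*}
\eta\kappa M_{i}(u)+(\vartheta_{i}-1)\leq C.
\end{equation*}
Both terms on the left are non-negative, so $\vartheta_{i}+M_{i}(u)\leq1+C+C/(\eta\kappa)<R$.
\qed

\subsection{Proof of $(P_{r})$ for $\mu$ large}\label{section-4.3}

\begin{lemma}\label{lem-nodes}
For every $\varepsilon\in\mathopen{]}0,R\mathclose{]}$ there is $\mu_{\varepsilon}>0$ such that, for $\mu>\mu_{\varepsilon}$, every admissible pair $(u,\vartheta)$ satisfies $u(p)<\varepsilon$ at all nodes $p$.
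\end{lemma}

\begin{proof}
Let $A:=\|a^{+}\|_{L^{1}(0,T)}\max_{[0,R]^{2}}G$.
Since $Lu$ has mean value zero, \eqref{eq-aux} gives
\begin{equation}\label{eq-mass}
\mu\int_{0}^{T}a^{-}g(u)\,dt=\sum_{i=1}^{m}\int_{I^{+}_{i}}a^{+}G(\vartheta_{i},u)\,dt\leq A,
\end{equation}
and so $\|Lu\|_{L^{1}(0,T)}\leq2A$.
Integrating $(e^{ct}u')'=-e^{ct}Lu$ from a zero of $u'$, we get $|u'|\leq\ell:=2Ae^{|c|T}$.
Put
\begin{equation*}
\delta:=\min\Bigl\{\frac{\varepsilon}{2\ell},\frac{T}{2}\Bigr\},\qquad
\gamma:=\min_{\varepsilon/2\leq s\leq R}g(s),\qquad
\nu:=\min_{p\text{ node}}\int_{p-\delta}^{p+\delta}a^{-}\,dt.
\end{equation*}
These numbers do not depend on $\mu$, $u$ or $\vartheta$, and they are positive by $(g_{*})$ and \eqref{eq-nodes}.
If $u(p)\geq\varepsilon$ at a node $p$, then $\varepsilon/2\leq u\leq R$ on $[p-\delta,p+\delta]$, and \eqref{eq-mass} yields $\mu\gamma\nu\leq A$.
So we can take $\mu_{\varepsilon}:=A/(\gamma\nu)$.
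\end{proof}

\noindent
\textit{Verification of $(P_{r})$. }
Let
\begin{equation}\label{eq-eps}
\varepsilon:=\frac{\eta\kappa r}{\max_{j}\lambda_{1}^{j}},\qquad\mu^{*}:=\mu_{\varepsilon}.
\end{equation}
Note that $\varepsilon<r$, because $\eta<\lambda_{1}^{j}$ and $\kappa<1$.
In both cases considered in $(P_{r})$ we have
\begin{equation*}
G(\vartheta_{i},u)\leq(\lambda_{1}^{i}-\eta)u\quad\text{on }I^{+}_{i}.
\end{equation*}
In the first case the left-hand side is zero, and in the second we use \eqref{eq-G} and \eqref{eq-small}.
For $\mu>\mu^{*}$, estimate \eqref{eq-concave}, the right inequality in \eqref{eq-green} and Lemma~\ref{lem-nodes} give
\begin{equation*}
\eta\kappa M_{i}(u)\leq\lambda_{1}^{i}\max\{u(\sigma_{i}),u(\tau_{i})\}<\lambda_{1}^{i}\varepsilon\leq\eta\kappa r.
\end{equation*}
Hence $M_{i}(u)<r$, and the proof of Theorem~\ref{th-main} is complete.
\qed

\section{Related results}\label{section-5}

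The same estimates give the bounds on the negativity intervals in \cite[\S~4.5]{FeZa-17}.
They also give the independence of the period on which the study of subharmonics in \cite[\S~6]{FeZa-17} rests.

\begin{corollary}
The solutions in Theorem~\ref{th-main} satisfy $u<r$ on every $I^{-}_{i}$, and they tend to zero uniformly on these intervals as $\mu\to+\infty$.
\end{corollary}

\begin{proof}
On $I^{-}_{i}$ the function $e^{ct}u'$ is non-decreasing, so $u$ attains its maximum over $I^{-}_{i}$ at a node.
Both claims follow from Lemma~\ref{lem-nodes}, since $\varepsilon<r$ in \eqref{eq-eps}.
\end{proof}

\begin{corollary}
In Theorem~\ref{th-main}, the constants $r$, $R$ and $\mu^{*}$ can be chosen so that the conclusion holds for all periods $kT$, $k=1,2,\ldots$, with the $km$ humps $I^{+}_{i}+jT$, $0\leq j<k$.
In particular, for $\mu>\mu^{*}$ and every $k\geq2$, there is a positive $kT$-periodic solution which is not $jT$-periodic for any $j=1,\ldots,k-1$.
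\end{corollary}

\begin{proof}
Translating a hump by $T$ changes neither its eigenvalue nor its contribution to $\kappa$.
So $r$, $R$ and the number $\varepsilon$ in \eqref{eq-eps} do not depend on $k$, and only Lemma~\ref{lem-nodes} has to be checked.
Keep the constant $A$ from its proof, and let $(u,\vartheta)$ be admissible for the period $kT$.

On each positivity interval we have $\int|Lu|\,dt\leq A$, and the mean value theorem gives a point where $|u'|\leq R/\min_{i}|I^{+}_{i}|$.
Hence, on these intervals,
\begin{equation*}
|u'|\leq\ell_{0}:=e^{|c|T}\bigl(A+R/\min_{i}|I^{+}_{i}|\bigr).
\end{equation*}
On each negativity interval $J$ the function $e^{ct}u'$ is monotone, so $|u'|\leq e^{|c|T}\ell_{0}$ there.
Also,
\begin{equation*}
\mu\int_{J}a^{-}g(u)\,dt=\int_{J}(u''+cu')\,dt\leq2\ell_{0}+|c|R.
\end{equation*}
An interval of length $T$ meets at most $2m$ negativity intervals.
So the last step in the proof of Lemma~\ref{lem-nodes} applies with $e^{|c|T}\ell_{0}$ in place of $\ell$ and $2m(2\ell_{0}+|c|R)$ in place of $A$.
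The resulting $\mu_{\varepsilon}$ does not depend on $k$.

For the last claim take $\mathcal{I}=\{1\}$.
The maximum of the solution is then above $r$ on $I^{+}_{1}$ and below $r$ on $I^{+}_{1}+jT$ for $j=1,\ldots,k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBoVe-15}
V.~L. Barutello, A.~Boscaggin, G.~Verzini, Positive solutions with a complex behavior for superlinear indefinite ODEs on the real line, J. Differential Equations 259 (2015) 3448--3489.

\bibitem{BoGoHa-05}
D.~Bonheure, J.~M. Gomes, P.~Habets, Multiple positive solutions of superlinear elliptic problems with sign-changing weight, J. Differential Equations 214 (2005) 36--64.

\bibitem{BoFeSo-20}
A.~Boscaggin, G.~Feltrin, E.~Sovrano, High multiplicity and chaos for an indefinite problem arising from genetic models, Adv. Nonlinear Stud. 20 (2020) 675--699.

\bibitem{BoFeZa-18}
A.~Boscaggin, G.~Feltrin, F.~Zanolin, Positive solutions for super-sublinear indefinite problems: high multiplicity results via coincidence degree, Trans. Amer. Math. Soc. 370 (2018) 791--845.

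\bibitem{DCHa-06}
C.~De~Coster, P.~Habets, Two-point boundary value problems: lower and upper solutions, Elsevier, Amsterdam, 2006.

\bibitem{Fe-18}
G.~Feltrin, Positive solutions to indefinite problems: a topological approach, Frontiers in Mathematics, Birkh\"{a}user, Cham, 2018.

\bibitem{FeLGSa-25}
G.~Feltrin, J.~L\'{o}pez-G\'{o}mez, J.~C. Sampedro, A proof of a conjecture on the multiplicity of positive solutions of an indefinite superlinear problem, arXiv:2501.02854 (2025).

\bibitem{FeZa-15}
G.~Feltrin, F.~Zanolin, Multiple positive solutions for a superlinear problem: a topological approach, J. Differential Equations 259 (2015) 925--963.

\bibitem{FeZa-17}
G.~Feltrin, F.~Zanolin, Multiplicity of positive periodic solutions in the superlinear indefinite case via coincidence degree, J. Differential Equations 262 (2017) 4255--4291. Statements and sections are numbered here as in the 2015 preprint, arXiv:1508.01867.

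\bibitem{GaHaZa-03}
M.~Gaudenzi, P.~Habets, F.~Zanolin, An example of a superlinear problem with multiple positive solutions, Atti Sem. Mat. Fis. Univ. Modena 51 (2003) 259--272.

\bibitem{GRLG-00}
R.~G\'{o}mez-Re\~{n}asco, J.~L\'{o}pez-G\'{o}mez, The effect of varying coefficients on the dynamics of a class of superlinear indefinite reaction-diffusion equations, J. Differential Equations 167 (2000) 36--72.

\bibitem{GrDu-03}
A.~Granas, J.~Dugundji, Fixed point theory, Springer, New York, 2003.

\bibitem{Kw-08}
M.~K. Kwong, On Krasnoselskii's cone fixed point theorem, Fixed Point Theory Appl. 2008, Art. ID 164537, 18 pp.

\bibitem{Pr-07}
R.~Precup, A vector version of Krasnosel'ski\u{\i}'s fixed point theorem in cones and positive periodic solutions of nonlinear systems, J. Fixed Point Theory Appl. 2 (2007) 141--151.

\end{thebibliography}

\end{document}
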